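\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Tw}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\MM}{\mathsf M}
\newcommand{\uC}{\underline{C}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
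\DeclareMathOperator{\sgn}{sgn}

\title[Character formulae for $F(4)$ and $G(3)$]{Character formulae in category $\OO$ for the exceptional Lie superalgebras $F(4)$ and $G(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the characters of all simple modules in the BGG category $\OO$ for $F(4)$ and $G(3)$, with no integrality assumption on the highest weight. The Jordan--H\"older multiplicities of all Verma modules follow, and so do the Verma flags of all projective and tilting modules. We write out the flag of the projective cover of the trivial module for both superalgebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
For the general linear and orthosymplectic Lie superalgebras, the irreducible characters of integral highest weight in category $\OO$ are governed by canonical bases; see \cite{CLW,BW}. The three exceptional Lie superalgebras $D(2|1;\zeta)$, $G(3)$ and $F(4)=F(3|1)$ lie outside that theory. Super duality relates them to Kac--Moody algebras \cite{CKW}, but the characters needed on the Kac--Moody side are not known.

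Cheng and Wang computed the tilting characters of integral weight for $D(2|1;\zeta)$ \cite{CW17} and for $G(3)$ \cite{CW18}, using translation functors. Chen, Cheng and Luo \cite{CCL1,CCL2} treated the non-integral weights of these two superalgebras. One tilting module $T_2^0$ in the principal block of $G(3)$ is left undetermined in \cite[Remark~5.4]{CW18}. To our knowledge, the problem for the full category $\OO$ of $F(4)$ has remained open.

\subsection{}
In this paper we solve the problem for $F(4)$ and $G(3)$, for all highest weights, by a single argument that needs no computer. Together with \cite{CW17,CCL1}, this gives every irreducible character in category $\OO$ for the exceptional Lie superalgebras.

The answer is Theorem~\ref{thm:main}. Write the even subalgebra as $\kk\oplus\mathfrak{sl}_2$, and call the $\mathfrak{sl}_2$-coordinate of a $\rho$-shifted weight its level. At most levels, an atypical irreducible character has the form
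\[
\sum_y c_y\,\frac{\ch M_{y\la}}{1+e^{-y\beta}} .
\]
Here $\beta$ is a suitable atypical root, and the $c_y$ are the coefficients of an irreducible character of $\kk$ in the basis of Verma characters. At the positive integral levels one antisymmetrizes this sum for $\mathfrak{sl}_2$ and subtracts at most one further irreducible character. Level zero of $F(4)$ has a separate formula.

\subsection{}
The proof starts from modules induced from simple $\kk$-modules. Deforming the level by a parameter $\ve$ gives a Jantzen filtration. Its sum formula only bounds the composition multiplicities, and the exact values are numbers of Jordan blocks of $\ve$. We construct an exact functor to $\kk$-modules which turns $\ve$ into a Lefschetz operator on a translation functor. The relative hard Lefschetz theorem then counts the blocks, and an induction on the level finishes the argument.

The positive integral levels are reached from the negative ones by a twisting functor. This leaves one multiplicity of the trivial module undecided, which we settle with the sum formula for a second parabolic subalgebra.

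\subsection{}
For $G(3)$, most of Theorem~\ref{thm:main} is a uniform reformulation of results in \cite{CW18,CCL2}, which we do not use. It also shows that $T_2^0$ has a Verma flag of length $13$; see Theorem~\ref{thm:triv}. Our references to \cite{CW18} are to the arXiv version of April 2018. We have not compared the formula for $T_2^0$ with the journal version.

\subsection{}
The finite-dimensional modules were studied by Germoni \cite{Ge} and Martirosyan \cite{Ma}, and the typical blocks by Gorelik \cite{Go02}. Su and Zhang \cite{SZ} determined the Jantzen filtration used here when the inducing module is finite-dimensional. The shape of our formula goes back to Bernstein--Leites \cite{BL} and Kac--Wakimoto \cite{KW}, and its summands are characters of modules of Musson \cite{Mu17}. Translation of deformed Verma modules is a method of Gabber and Joseph \cite{GJ}. For Lie algebras, filtrations of Jantzen type were related to hard Lefschetz by Soergel \cite{So08} and Williamson \cite{Wi}.

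\subsection{}
Section~\ref{sec:weights} fixes notation and states the main theorem. Section~\ref{sec:jantzen} computes the radical of an induced module under an inductive hypothesis. The main theorem is proved in Sections~\ref{sec:I} and~\ref{sec:II}. Verma flags are treated in Section~\ref{sec:flags}.

\section{Atypical weights and the character formulae}\label{sec:weights}

\subsection{Weights and roots}
Let $\g$ be $F(4)$ or $G(3)$, so that $\g_{\bar0}=\kk\oplus\mathfrak{sl}_2$ with $\kk=\mathfrak{so}_7$ or $G_2$. Let $\gamma$ be the positive root of $\mathfrak{sl}_2$, and put $z=\gamma^\vee$ and $s_0=s_\gamma$. The element $z$ defines a grading $\g=\bigoplus_{j=-2}^2\g_j$ with $\g_0=\kk\oplus\C z$. We use the distinguished Borel subalgebra, which contains $\g_1\oplus\g_2$.

We write a weight as $\la=(t|x)$. Here $t=\la(z)$ is the \emph{level} and $x\in\h_\kk^*$ is the restriction to the Cartan subalgebra of $\kk$. For $F(4)$ we write $x=(x_1,x_2,x_3)$ in the usual orthonormal basis $\ep_i$. For $G(3)$ we use the symbols of \cite{CW18}: the short roots are $\pm\ep_i$, the simple roots are $\ep_2-\ep_1$ and $\ep_1$, and $x_i=(x,\ep_i)/(\ep_i,\ep_i)$. We put
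\[
\begin{array}{lll}
F(4): & \rho=(-3\,|\,\tfrac52,\tfrac32,\hf), & \TT=\{1,2,3,\dots\},\\[3pt]
G(3): & \rho=(-\tfrac52\,|\,\hf,2,-\tfrac52), & \TT=\{\hf,\tfrac32,\tfrac52,\dots\}.
\end{array}
\]
The elements of $\TT$ are the positive integral levels.

The positive isotropic roots are the $\beta=(1|b)$, where $b=\hf(\pm1,\pm1,\pm1)$ for $F(4)$ and $b=\pm\ep_i$ for $G(3)$. We have $(\la,\beta)=0$ exactly when
\[
t=\eta_\beta(x):=(x,b)/(b,b).
\]
Let $A(\la)$ be the set of such $\beta$. The weight $\la$ is atypical if $A(\la)\ne\emptyset$.

Let $M_\la,L_\la,P_\la,T_\la$ be the Verma, simple, projective and tilting modules attached to the highest weight $\la-\rho$. We ignore parity, and say that $L_\la$ has level $t$. We write $\Delta(x),N(x),P(x)$ for the Verma, simple and projective $\kk$-modules attached to $x-\rho_\kk$. For a $\kk$-module $N$, let $K_t(N)$ be the module induced from $\g_0\oplus\g_1\oplus\g_2$, with $z$ acting on $N$ by $t-\rho(z)$. Thus $K_t(\Delta(x))=M_\la$, and $K_t(N(x))$ has simple top $L_\la$.

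Characters of modules in $\OO$ are rational functions. We let $\sigma=-s_0$ act on them, so that $\sigma\ch M_\la=\ch M_{s_0\la}$. A module is \emph{$\gamma$-finite} if $\g_{-2}$ acts locally nilpotently, and \emph{$\gamma$-free} if $\g_{-2}$ acts injectively. A simple module is one or the other.

\subsection{Kazhdan--Lusztig combinatorics}
Let $W$ be the integral Weyl group of $x$ for $\kk$. It does not change when some $b$ is added to $x$. We call $\la$ and $x$ \emph{dominant} if $x$ is non-negative on the simple coroots of $W$. The stabilizer of $x$ is then a standard parabolic subgroup $W_J$, where $J=J(\la)$, with longest element $w_J$. An element $w$ is \emph{$J$-full} if $ws<w$ for all $s\in J$. Every weight is uniquely of the form $w\la$ with $\la$ dominant and $w$ a $J(\la)$-full element.

Give $\Z[W]$ the form $\langle\,,\rangle$ for which $W$ is orthonormal. With $w_0$ the longest element of $W$, the elements
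\[
C_w=\sum_{y\le w}P_{y,w}(1)\,y,\qquad
\ell_w=\sum_{y\ge w}(-1)^{l(y)-l(w)}P_{w_0y,w_0w}(1)\,y
\]
form dual bases \cite{KL}. For dominant $\la$, define a linear map $\MM_\la$ on $\Z[W]$ by $\MM_\la(y)=\ch M_{y\la}$. By the Kazhdan--Lusztig theorem for $\kk$, we have $\MM_\la(\ell_w)=\ch K_t(N(wx))$ if $w$ is $J$-full, and $\MM_\la(\ell_w)=0$ otherwise.

Let $\uC_w$ be the Kazhdan--Lusztig basis of the Hecke algebra, normalized by $\uC_s^2=(q+q^{-1})\uC_s$. For $I\subseteq J$ and $I$-full $y$, write
\begin{equation}\label{eq:m}
\uC_{w_I}^2=\pi_I\,\uC_{w_I},\qquad
\uC_y\,\uC_{w_J}=\pi_I\sum_{w\ J\text{-full}}m_{w,y}(q)\,\uC_w .
\end{equation}
Let $\kappa(w,y)$ be the sum of the coefficients of $q^0$ and $q^1$ in $m_{w,y}$. This is the number of quantum integers $[n]=(q^n-q^{-n})/(q-q^{-1})$ in the expansion of $m_{w,y}$ as a sum of such.

\subsection{Atypical roots}
Let $\la$ be dominant and atypical. Each $W_J$-orbit in $A(\la)$ contains a unique $J$-dominant root $\beta^+$ and a unique $J$-antidominant root $\beta^-=w_J\beta^+$. Let $I^\pm$ be the set of $s\in J$ that fix $\beta^\pm$. The numbers $\kappa(w,y)$ will always be taken with $I=I^-$.

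\begin{lem}\label{lem:roots}
\begin{enumerate}
\item The set $A(\la)$ is one $W_J$-orbit, unless $\g=F(4)$, $t=0$ and $A(\la)=\{(1|b),(1|-b)\}$. In that case $W_J$ fixes both roots.
\item Unless $\g=F(4)$ and $t=0$, we have $I^\pm=J$, or $|J|=1$, or $|J|=2$ and $|I^\pm|=1$.
\item If $t\notin\TT$, then $\la-\beta^-$ is dominant and $\beta^-$ is $J(\la-\beta^-)$-dominant. Unless $\g=G(3)$ and $t=-\hf$, the weight $\la+\beta^+$ is dominant and $\beta^+$ is $J(\la+\beta^+)$-antidominant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(1|b)$ and $(1|b')$ be distinct elements of $A(\la)$, so that $(x,b-b')=0$. Unless $\g=F(4)$ and $b'=-b$, the vector $b-b'$ is proportional to a root whose reflection exchanges $b$ and $b'$. In the excluded case $t=0$, and any third atypical root is conjugate to both. No reflection of $\mathfrak{so}_7$ sends $b$ to $-b$.

(2) For $G(3)$, $|J|=2$ forces $x=0$, and $b$ is orthogonal to a long root. For $F(4)$ and $t\neq0$ we have $x\ne0$, so $|J|\le2$. If $|J|=2$, then $x$ is conjugate to a multiple of $(1,1,1)$, $(1,0,0)$ or $(1,1,0)$. In each case, any $b$ with $(x,b)\ne0$ is orthogonal to a root that is orthogonal to $x$.

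(3) For a root $\alpha$ of $\kk$ we have $|\langle b,\alpha^\vee\rangle|\le1$, unless $\g=G(3)$ and $\alpha=\pm b$. In the latter case $\langle x,b^\vee\rangle=2t$. Both claims follow by pairing with the simple coroots of $W$.
\end{proof}

For each orbit, define linear maps on $\Z[W]$ by
\[
Z^+_\la(y)=\frac{\ch M_{y\la}}{1+e^{-y\beta^+}},\qquad
Z^-_\la(y)=\frac{\ch M_{y(\la-\beta^-)}}{1+e^{-y\beta^-}} .
\]
The map $Z_\la^\pm$ is right $W_{I^\pm}$-invariant, so it kills $\ell_y$ unless $y$ is $I^\pm$-full. Directly from the definitions,
\begin{equation}\label{eq:Z}
\MM_\la(u)=Z^+_\la(u)+Z^-_\la(uw_J),\qquad \sigma Z^\pm_\la=Z^\mp_{s_0\la}.
\end{equation}
When there are two orbits, $\sigma$ exchanges them. In the two situations of Lemma~\ref{lem:roots}(3), we have respectively
\begin{equation}\label{eq:step}
Z^-_\la=Z^+_{\la-\beta^-},\qquad Z^+_\la=Z^-_{\la+\beta^+}.
\end{equation}

\subsection{The main theorem}
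Call a dominant weight \emph{special} if the Weyl group of $\kk$ carries it to one of the following:
\[
\begin{array}{llll}
F(4): & (1\,|\,\tfrac32,\hf,\hf), & (2\,|\,2,1,0), & (1\,|\,1,\hf,0);\\[3pt]
G(3): & (\hf\,|\,\hf,\hf,-1), & (\tfrac32\,|\,0,\tfrac32,-\tfrac32), & (\hf\,|\,0,\hf,-\hf).
\end{array}
\]
For a special weight, $J$ consists of one reflection $s$, and $I^\pm=\emptyset$.

\begin{thm}\label{thm:main}
Let $\la=(t|x)$ be dominant and let $w$ be $J(\la)$-full.
\begin{enumerate}
\item If $\la$ is typical, then $\ch L_{w\la}=\MM_\la(\ell_w)$ for $t\notin\TT$, and $\ch L_{w\la}=(1-\sigma)\MM_\la(\ell_w)$ for $t\in\TT$.
\item If $\la$ is atypical, $t\notin\TT$, and $t\ne0$ in case $\g=F(4)$, then
\[
\ch L_{w\la}=Z^+_\la(\ell_w).
\]
\item If $\la$ is atypical, $\g=F(4)$ and $t=0$, then
\[
\ch L_{w\la}=\MM_\la(\ell_w)-\sum_{\text{orbits}}\ \sum_{y\ I^-\text{-full}}\kappa(w,y)\,Z^-_\la(\ell_y).
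\]
\item If $\la$ is atypical and $t\in\TT$, then $\ch L_{w\la}=(1-\sigma)Z^+_\la(\ell_w)-\Gamma$, where
\[
\Gamma=\begin{cases}
Z^+_{s_0\la}(\ell_w) &\text{if $|A(\la)|=1$ and $L_{s_0w\la}$ is $\gamma$-finite},\\
Z^+_{s_0\la}(\ell_e) &\text{if $\la$ is special and $w=s$},\\
0 &\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{thm}

The condition in (4) can be read off from (2). Indeed, $L=L_{s_0w\la}$ is $\gamma$-finite if and only if $\sigma\ch L=-\ch L$; see Section~\ref{ss:tw}.

\section{The Jantzen filtration and a Lefschetz operator}\label{sec:jantzen}

\subsection{The sum formula}\label{ss:sum}
Let $\mm\oplus\uu$ be a parabolic subalgebra that contains the even part of our Borel subalgebra and is defined by a $\Z$-grading of $\g$. Let $\varpi$ be a weight dual to the grading element. For an $\mm$-module $N$, twist $N[[\ve]]$ by the character $\ve\varpi$. There is a natural map $S$ from the induced module to the module coinduced from the opposite parabolic, which is the identity in the top degree. Denote its cokernel by $\Cok N$.

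When $N$ is a Verma module, the determinant of $S$ on a weight space is the product of those factors of the Shapovalov determinant \cite{Go04}, \cite[Chapter~10]{Mu12} that belong to roots of $\uu$; compare \cite{OY}. So $S$ is injective and $\Cok$ is exact on category $\OO$ for $\mm$, and on extensions of its objects. For the Verma module $N$ that induces to $\rho$-shifted highest weight $\mu$,
\begin{equation}\label{eq:sum}
\ch\Cok N=\sum_\alpha\ch M_{s_\alpha\mu}+\sum_\beta\frac{\ch M_{\mu-\beta}}{1+e^{-\beta}} .
\end{equation}
Here $\beta$ runs over the isotropic roots of $\uu$ orthogonal to $\mu$. The root $\alpha$ runs over the even roots of $\uu$ for which $\langle\mu,\alpha^\vee\rangle$ is a positive integer (if $\alpha\neq\gamma$) or lies in $\TT$ (if $\alpha=\gamma$). By exactness, \eqref{eq:sum} determines $\ch\Cok N$ for all $N$.

For simple $N$, the undeformed induced module $K$ has a Jantzen filtration $K\supset K^1\supset K^2\supset\cdots$ with self-dual layers, and
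\[
K^1=\rad K\cong\ker(\ve|\Cok N),\qquad \sum_{i>0}\ch K^i=\ch\Cok N .
\]

Except in Lemma~\ref{lem:triv}, we take $\mm=\g_0$ and deform the level $t$ to $t+\ve$. If $\la$ is typical, then $\Cok N(wx)$ is zero for $t\notin\TT$. For $t\in\TT$ it therefore has the character of the simple module $K_{-t}(N(wx))$. This proves Theorem~\ref{thm:main}(1).

\subsection{A Lefschetz operator}
Let $\la$ be dominant and atypical, and put $\beta=\beta^-$ and $I=I^-$. Choose a regular dominant $\nu\in\h_\kk^*$ with $\nu-x$ in the weight lattice. Let $\theta$ be the translation functor of $\kk$ from $x$ to $\nu$. The completion of the center $Z(\kk)$ at the central character $\chi_\nu$ of $\Delta(\nu)$ is the ring of formal functions of $\tau\in\h_\kk^*$, through $\tau\mapsto\chi_{\nu+\tau}$. The linear function $\eta_\beta$ thus defines a natural endomorphism $\eta$ of $\theta$.

\begin{lem}\label{lem:HL}
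For $J$-full $w$ and $I$-full $y$, the kernel of $\eta$ on $\theta N(wx)$ contains $N(y\nu)$ with multiplicity $|W_I|\,\kappa(w,y)$.
\end{lem}

\begin{proof}
The multiplicity is the number of Jordan blocks of $\eta$ on $\Hom(P(y\nu),\theta N(wx))$. This space is dual to the multiplicity space of $P(wx)$ in $\theta^*P(y\nu)$, where $\theta^*$ is the adjoint of $\theta$.

Let $G$ be a reductive group whose roots are the integral coroots, with standard parabolic subgroups $B\subseteq Q_I\subseteq Q_J$. We use Soergel's description of category $\OO$ \cite{So90}, \cite[\S3]{BGS}. In it, $P(y\nu)$ corresponds to the intersection cohomology complex of the Schubert variety of $y$ in $G/B$. The functor $\theta^*$ corresponds to the direct image to $G/Q_J$, and the center acts through $H^*(G/B)$.

Since $y$ is $I$-full, the direct image to $G/Q_I$ is a sum of $|W_I|$ shifts of one simple complex $IC_y$. The graded multiplicity of $IC_w$ in the direct image of $IC_y$ to $G/Q_J$ is $m_{w,y}$. The root $\beta$ is orthogonal to the simple roots in $I$ and negative on those in $J\setminus I$. Hence $-\eta$ comes from a class on $G/Q_I$ that is relatively ample over $G/Q_J$. By the relative hard Lefschetz theorem \cite[6.2.10]{BBD}, it has one Jordan block for each quantum integer in $m_{w,y}$.
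\end{proof}

\subsection{The radical of an induced module}
Fix a cutoff $c$, either of the form $t-j$ with $j\geq1$ or equal to $-\infty$. Write $\equiv$ for equality of characters modulo (possibly infinite) combinations of Verma characters of level less than $c$.

\begin{prop}\label{prop:key}
Suppose that $t\notin\TT$ and that $A(\la)$ is one orbit. Assume:
\begin{itemize}
\item[(H)] there are pairwise non-isomorphic simple modules $X_y$ of level at least $c$, indexed by the $I$-full $y$, with $Z^-_\la(\ell_y)\equiv\ch X_y$.
\end{itemize}
Then, for $J$-full $w$,
\[
\ch\rad K_t(N(wx))\equiv\sum_y\kappa(w,y)\ch X_y .
\]
If $c=-\infty$, then $X_w$ is a submodule of $K_t(N(wx))$.
\end{prop}

\begin{proof}
Write $Z=Z_\la^-$ and $X=X_{w_I}$. Formula \eqref{eq:sum} reads
\begin{equation}\label{eq:cok}
\ch\Cok\Delta(yx)=\sum_{v\in W_J/W_I}Z(yv).
\end{equation}
So the composition factors of $\rad K_t(N(wx))$ of level at least $c$ are among the $X_y$.

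We use two results on projective functors of $\kk$ from \cite[\S3]{BG}. They commute with the action of the Weyl group on Grothendieck groups, and each is determined by the class of its value on a dominant Verma module.

\smallskip
\emph{Step 1: an exact functor.} For a $\g$-module $M$, let $M^\circ$ be the generalized eigenspace of $z$ for the highest eigenvalue of $z$ on $X$. Choose a finite-dimensional simple $\kk$-module $E$ such that
\[
H(M):=\Hom_\kk(\Delta(\nu),E\otimes M^\circ)
\]
is nonzero for $M=X$. This is possible because the projective cover of $X^\circ$ is a summand of some $E^*\otimes\Delta(\nu)$. The algebra $\Lambda=(\End E\otimes U(\g))^{\g_0}$ acts naturally on $E\otimes M^\circ$ and commutes with $\kk$.

For simple $L$, the nonzero spaces $H(L)$ are simple and pairwise non-isomorphic $\Lambda$-modules. The argument is the usual one; compare \cite{LM}. We have $H(L)=\Hom_\g(Q,L)$, where $Q=U(\g)\otimes_{U(\g_0)}(E^*\otimes\Delta(\nu))$. The module $Q$ is projective among the $\g$-modules that are sums of objects of category $\OO$ for $\g_0$. So the claim holds with $\End_\g Q$ in place of $\Lambda$. Every endomorphism of $Q$ comes from $\Lambda$, by the PBW theorem and Kostant's theorem that $U(\kk)$ maps onto the $\kk$-finite endomorphisms of $\Delta(\nu)$.

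Only finitely many composition factors $L$ of the modules $M_{y(\la-j\beta)}$, for $y\in W$ and $j\ge0$, have $L^\circ\neq0$. By the density theorem, some $p\in\Lambda$ acts as an idempotent of rank one on $H(X)$ and as zero on $H(L)$ for the other such $L$. Let $\Phi M$ be the joint generalized eigenspace of $p$ and $Z(\kk)$ in $E\otimes M^\circ$ for the eigenvalues $1$ and $\chi_\nu$. The functor $\Phi$ is exact, and it kills simple modules of level less than $c$. On the modules that occur here,
\begin{equation}\label{eq:Phi}
[\Phi M:N(\nu)]=[M:X].
\end{equation}

\smallskip
\emph{Step 2: $\Phi$ on characters.} Identify the class of $\Delta(y\nu)$ with $y\in\Z[W]$. Each $\Phi\circ K_{t'}$ is a direct summand of a tensoring functor, hence a projective functor. So $\Phi Z$ is left $W$-equivariant, that is, $\Phi Z(u)=ua$ for some $a\in\Z[W]$. The multiplicity of $N(\nu)$ in a class is the coefficient of $e$. By (H) and \eqref{eq:Phi}, the coefficient of $e$ in $ua$ is $\langle C_{w_I},u\rangle$ for all $u$. Therefore
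\begin{equation}\label{eq:PhiZ}
\Phi Z(u)=u\,C_{w_I},\qquad C_{w_I}=\sum_{v\in W_I}v .
\end{equation}

\smallskip
\emph{Step 3: $\Phi\circ\Cok\cong\theta$.} We work with $\kk$-modules of generalized central character $\chi_x$. In a fixed degree, induction and coinduction are both isomorphic to a tensoring functor $F$. The algebra $\mathcal A=\End F$ is finite over the completed center, and $S\in\mathcal A[[\ve]]$. In this degree, $\Cok=\mathcal B\otimes_{\mathcal A}F$, where $\mathcal B=\mathcal A[[\ve]]/S\mathcal A[[\ve]]$.

The finite-dimensional algebra $\mathcal A/(\ker\chi_x)\mathcal A$ acts faithfully on $F\Delta(x)$, by Duflo's theorem on annihilators of Verma modules. On this module $S$ is invertible over $\C((\ve))$. Hence $S$ is injective on $Y[[\ve]]$, with finite-dimensional cokernel, for every simple $\mathcal A$-module $Y$. It follows that $\mathcal B$ is finitely generated over $\mathcal A$ and that $\operatorname{Tor}_1^{\mathcal A}(\mathcal B,Y)=0$. So $\mathcal B$ is projective.

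Thus each degree of $\Cok$ is a projective functor, and so is $\Phi\circ\Cok$. By \eqref{eq:cok} and \eqref{eq:PhiZ}, the latter sends $\Delta(x)$ to the class $\sum_{v\in W_J}v$. Hence it is isomorphic to $\theta$.

\smallskip
\emph{Step 4: $\ve=\eta$.} Now $\ve$ is a natural endomorphism of $\theta$. Let $R=\C[[r]]$ and $\tau=r\tau_0$, with $\tau_0\in\h_\kk^*$ generic. Let $\Delta_R$ be the Verma module $\Delta(x+\tau)$ over $R$. We extend the functors to $\Delta_R$ by taking the limit over its quotients by powers of $r$. The weight spaces of $\Cok\Delta_R$ and $\theta\Delta_R$ are free over $R$.

Over $\C((r))$, the module $\theta\Delta_R$ is the direct sum of the $\Delta(v\nu+\tau)$ for $v\in W_J$. These have distinct central characters, so $\ve$ acts on each by a scalar. The element $\eta$ acts on the $v$-th summand by $\eta_\beta(v^{-1}\tau)=\eta_{v\beta}(\tau)$.

By the Shapovalov determinant, the eigenvalues of $\ve$ on $\Cok\Delta_R$ over $\C((r))$ are the distinct elements $\eta_{v\beta}(\tau)$, for $v\in W_J/W_I$. The corresponding generalized eigenspace has character
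\[
\sum_{j\ge1}(-1)^{j-1}\ch M_{\la'-jv\beta},\qquad \la'=\la+(\eta_{v\beta}(\tau)\,|\,\tau).
\]
On each weight space of $E\otimes M^\circ$, the functor $\Phi$ selects those joint eigenvalues of $p$ and $Z(\kk)$ that reduce to $(1,\chi_\nu)$ modulo $r$. The multiset of joint eigenvalues is additive on exact sequences, so it depends only on $\ch M$. For a deformed Verma module, the number selected is the same as at $r=0$. Hence $\Phi$ sends this eigenspace to a module of class $\Phi Z(v)=\sum_{v'\in vW_I}v'$.

So $\ve$ acts on $\Delta(v\nu+\tau)$ by $\eta_{v\beta}(\tau)$, and $\ve=\eta$ on $\theta\Delta_R$. By naturality, $\ve=\eta$ on $\theta N$ for every subquotient $N$ of $\Delta(x)$, in particular for $N=N(wx)$.

\smallskip
\emph{Step 5.} We conclude that $\Phi\rad K_t(N(wx))$ is the kernel of $\eta$ on $\theta N(wx)$. For $I$-full $y$ and $y'$, formula \eqref{eq:PhiZ} gives
\[
[\Phi X_{y'}:N(y\nu)]=\langle C_yC_{w_I},\ell_{y'}\rangle=|W_I|\,\delta_{y,y'} .
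\]
The character formula now follows from Lemma~\ref{lem:HL}.

Let $c=-\infty$. The radical is nonzero, so it has a simple submodule $X_y$. Then $\Phi X_y$ is a nonzero submodule of $\theta N(wx)$, whose socle is $N(w\nu)$. Hence $y=w$.
\end{proof}

\section{Character formulae for simple modules in $\OO$, I}\label{sec:I}

This section treats the levels outside $\TT$.

\subsection{The action of $w_J$}

\begin{lem}\label{lem:dihedral}
Suppose that one of the alternatives in Lemma~\ref{lem:roots}(2) holds. There is a bijection $y\mapsto y^*$, from the $I^+$-full elements that are not $J$-full to the $I^-$-full elements that are not $J$-full, such that
\[
Z^-_\la(\ell_yw_J)=-Z^-_\la(\ell_{y^*}).
\]
If $|J|=1$, then $y^*=y$. Moreover, for $J$-full $w$,
\[
Z_\la^-(\ell_ww_J)=\sum_{y\ I^-\text{-full}}\kappa(w,y)Z^-_\la(\ell_y).
\]
\end{lem}

\begin{proof}
Since $\langle C_y,uw_J\rangle=\langle C_yw_J,u\rangle$, we must compute $C_yw_J$ for $I^-$-full $y$. If $y$ is $J$-full, then $C_yw_J=C_y$. In this case $\kappa(w,y)=\delta_{w,y}$, because $\pi_J/\pi_{I^-}$ is a single quantum integer. For the other $y$ we must show that
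\begin{equation}\label{eq:CwJ}
C_yw_J=-C_{y'}+\sum_w\kappa(w,y)\,C_w ,
\end{equation}
where $y\mapsto y'$ is a bijection onto the $I^+$-full elements that are not $J$-full. If $J=\{s\}$, then $C_ys=C_yC_s-C_y$ and the $m_{w,y}$ are constants, so \eqref{eq:CwJ} holds with $y'=y$.

Let $W_J$ be dihedral of order $2n$, with $|I^-|=1$. Then $y=y_j$ lies in a string $y_1,\dots,y_{n-1}$ in the sense of \cite[\S10]{Lu}. That is, $y_i$ is the shortest element of $yW_J$ times the alternating word of length $i$ with a fixed first letter. Let $r_i\in J$ satisfy $y_ir_i>y_i$. By \cite[(2.3.e)]{KL},
\begin{equation}\label{eq:string}
\uC_{y_i}\uC_{r_i}=\uC_{y_{i-1}}+\uC_{y_{i+1}}+\sum_{w\ J\text{-full}}\mu_i(w)\,\uC_w ,
\end{equation}
with $\mu_i(w)\in\Z_{\ge0}$, and with the terms of index $0$ and $n$ omitted.

Work modulo the $J$-full $C_w$, in the basis $(-1)^iC_{y_i}$. For the two elements $s\in J$, the operators $-s$ are the two bipartite products of simple reflections on the root lattice of type $A_{n-1}$. Their alternating product of length $n$ is the longest element of that Weyl group. Hence
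\[
C_{y_j}w_J=-C_{y_{n-j}}+\sum_w d(w)\,C_w
\]
for some integers $d(w)$. The map $y_j\mapsto y_{n-j}$ is a bijection of the required kind.

Fix $w$, and let $[2]m_i$ be the coefficient of $\uC_w$ in $\uC_{y_i}\uC_{w_J}$. Multiplying \eqref{eq:string} by $\uC_{w_J}$ gives $[2]m_i=m_{i-1}+m_{i+1}+[n]\mu_i(w)$, with $m_0=m_n=0$. The solution is
\[
m_j=\sum_i\mu_i(w)\,[\min(i,j)]\,[n-\max(i,j)] .
\]
A product $[a][b]$ is a sum of $\min(a,b)$ quantum integers. So
\[
\kappa(w,y_j)=\sum_i\mu_i(w)\min(i,j,n-i,n-j).
\]
On the other hand, multiplying the formula for $C_{y_j}w_J$ by $C_{w_J}$ gives $n\,d(w)=m_j(1)+m_{n-j}(1)$. Now $d(w)=\kappa(w,y_j)$ follows from the identity
\[
\min(i,j)\min(n-i,n-j)+\min(i,n-j)\min(n-i,j)=n\min(i,j,n-i,n-j).
\]
By symmetry it suffices to check this when $i$ is the minimum, and there it reads $i(n-j)+ij=ni$.
\end{proof}

\subsection{Formulae at the levels outside $\TT$}

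\begin{thm}\label{thm:neg}
Let $\la$ be dominant and atypical, with $t\notin\TT$.
\begin{enumerate}
\item Suppose that $t\ne0$ in case $\g=F(4)$. Then the $Z^+_\la(\ell_y)$, for $I^+$-full $y$, are the characters of pairwise non-isomorphic simple modules, and
\[
Z^+_\la(\ell_y)=\begin{cases}\ch L_{y\la}&\text{if $y$ is $J$-full},\\ Z^-_\la(\ell_{y^*})&\text{otherwise}.\end{cases}
\]
\item The $Z^-_\la(\ell_y)$, for $I^-$-full $y$ and all orbits, are the characters of pairwise non-isomorphic simple modules. For $J$-full $w$,
\[
\ch K_t(N(wx))=\ch L_{w\la}+\sum_{\text{orbits}}\ \sum_y\kappa(w,y)\,Z_\la^-(\ell_y),
\]
and each simple module of character $Z^-_\la(\ell_w)$ embeds in $K_t(N(wx))$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $\la_0=\la$, and let $\la_{i+1}$ be $\la_i$ minus its root $\beta^-$. All the $\la_i$ satisfy the hypotheses of (1), and $Z^-_{\la_i}=Z^+_{\la_{i+1}}$ by \eqref{eq:step}. The weight $\la_i$ is conjugate to $\la-i\beta^-$. Distinct positive isotropic roots are not orthogonal, so $|A(\la_j)|=1$ for all large $j$. Fix such a $j$ and take $c=t-j$.

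At $\la_j$ we have $I^+=J$ and $Z^+_{\la_j}(\ell_y)\equiv\ch L_{y\la_j}$ for $J$-full $y$. So (H) holds at $\la_{j-1}$. Suppose that (H) holds at $\la_i$. By \eqref{eq:Z}, Lemma~\ref{lem:dihedral} and Proposition~\ref{prop:key}, we have, for $J(\la_i)$-full $w$,
\[
Z^+_{\la_i}(\ell_w)=\MM_{\la_i}(\ell_w)-\sum_y\kappa(w,y)Z^-_{\la_i}(\ell_y)\equiv\ch L_{w\la_i}.
\]
For the other $I^+$-full $y$ we have $\MM_{\la_i}(\ell_y)=0$, and so $Z^+_{\la_i}(\ell_y)=Z^-_{\la_i}(\ell_{y^*})$. The simple modules of the first kind have the level of $\la_i$, and those of the second kind have lower level. So they are pairwise non-isomorphic, which gives (H) at $\la_{i-1}$ when $i>0$. By induction, (1) holds up to $\equiv$. Since $j$ can be arbitrarily large, it holds exactly.

(2) For each orbit, part (1) at $\la-\beta^-$ gives (H) with $c=-\infty$. If there is one orbit, apply Proposition~\ref{prop:key}.

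Suppose that there are two orbits $\{\beta_1\}$ and $\{\beta_2\}$. Then $I^-=J$ and $\kappa(w,y)=\delta_{w,y}$. For large $j$, each character $Z_\la^-(\ell_y)$ has a nonzero Verma coefficient at level $-j$. If characters from the two orbits coincided, some $v\in W$ would satisfy $v(\la-j\beta_1)=\la-j\beta_2$ for infinitely many $j$. Then $v\in W_J$ and $v\beta_1=\beta_2$, which is false. So $\ch\Cok N(wx)$ is a sum of two distinct irreducible characters. Hence $K^2=0$, and $K^1$ is self-dual and multiplicity free, so it is semisimple. This proves (2).
\end{proof}

Parts (2) and (3) of Theorem~\ref{thm:main} follow.

\section{Character formulae for simple modules in $\OO$, II}\label{sec:II}

In this section $\la=(t|x)$ is dominant and atypical with $t\in\TT$, and $w$ is $J$-full. Put $\bar\la=s_0\la$ and $N=N(wx)$. Let $X_y$ now denote the simple module of character $Z^+_{\bar\la}(\ell_y)$, and let $X$ be the simple submodule of $\bar K=K_{-t}(N)$ of character $Z^-_{\bar\la}(\ell_w)$. By Theorem~\ref{thm:neg}, every composition factor of $\bar K/X$ is some $X_y$.

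\subsection{The twisting functor}\label{ss:tw}
Let $0\neq f\in\g_{-2}$, and let $M\in\OO$ be $\gamma$-free with integral $z$-eigenvalues. Write $M_f$ for its localization at $f$. Let $\Tw M$ be $M_f/M$, twisted by the automorphism of $\g$ given by a representative of $s_0$ in $SL_2$. Then $\ch\Tw M=\sigma\ch M$. A $\gamma$-finite module is isomorphic to its own twist, and its character is $s_0$-invariant. In particular, a simple module $L$ with integral $z$-eigenvalues is $\gamma$-finite if and only if $\sigma\ch L=-\ch L$.

The module $\bar K$ is $\gamma$-free, and hence so is $X$. By \cite[Theorem~5.12]{CM}, $\Tw X$ has simple top $X$, and the kernel $U$ of $\Tw X\to X$ is $\gamma$-finite. By \eqref{eq:Z},
\begin{equation}\label{eq:U}
\ch U=(\sigma-1)\ch X=(1-\sigma)Z^+_\la(\ell_w).
\end{equation}
So we must show that $\ch U=\ch L_{w\la}+\Gamma$.

\begin{lem}\label{lem:U}
Let $U_0$ be the largest $\gamma$-finite submodule of $\bar K/X$. Then $U_0$ embeds in $U$, and $U/U_0$ has socle $L_{w\la}$. If $U/U_0$ is not simple, then it has a simple quotient that embeds in $U_0$.
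\end{lem}

\begin{proof}
Localizing $0\to X\to\bar K\to\bar K/X\to0$ gives an exact sequence
\[
0\to U_0\to\Tw X\to\Tw\bar K,
\]
and the image of $U_0$ lies in $U$.

Let $\uu^-=\g_{-1}\oplus\g_{-2}$. The element $f$ is central in $U(\uu^-)$, and $U(\uu^-)/(f)=\bigwedge\g_{-1}$. So the $\uu^-$-invariants of $\bar K_f/\bar K$ are $f^{-1}\bigwedge^{\rm top}\g_{-1}\otimes N$. After twisting, the $(\g_1\oplus\g_2)$-invariants of $\Tw\bar K$ form one copy of $N$, on which $z$ acts by $t-\rho(z)$. Hence $\Tw\bar K$ has socle $L_{w\la}$. By \eqref{eq:U}, $L_{w\la}$ occurs exactly once in $U$, and it does not occur in $U_0$.

If $U/U_0$ is not simple, it therefore has a simple quotient $L\ne L_{w\la}$. Since $\Tw X$ has simple top, $\Ext^1(X,L)\neq0$. By duality there is a non-split extension with submodule $X$ and quotient $L$. It is $\gamma$-free, so $L$ embeds in $X_f/X$, and hence in $\Tw X$. The image of $L$ in $\Tw\bar K$ is zero, so $L$ embeds in $U_0$.
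\end{proof}

\subsection{The $\gamma$-finite composition factors}
Call $-1$ for $F(4)$, and $-\hf$ for $G(3)$, the \emph{top level}. Let $\mu$ be dominant and atypical of top level, with $\beta^+=(1|b)$. For $F(4)$, put $\mu^0=\mu+\beta^+$. Then
\begin{equation}\label{eq:top}
\sigma Z^+_\mu(u)=\begin{cases}\MM_{\mu^0}(u)-Z^-_{\mu^0}(uw_{J(\mu^0)})&\text{for $F(4)$},\\ Z^+_\mu(us_b)&\text{for $G(3)$}.\end{cases}
\end{equation}
For $F(4)$ this follows from \eqref{eq:Z} and \eqref{eq:step}. If $\mu^0$ has two orbits, the last term refers to the orbit that does not contain $\beta^+$. For $G(3)$ it follows from $s_0(\mu+\beta^+)=s_b\mu$ and $-s_0\beta^+=s_b\beta^+$.

\begin{lem}\label{lem:finite}
Suppose that $|A(\la)|>1$.
\begin{enumerate}
\item If $\la$ is not special, then all $X_y$ are $\gamma$-free.
\item Let $\la$ be special, with $J=\{s\}$. Among the $X_y$ with $ys>y$, exactly $X_e$ is $\gamma$-finite. The module $X_s$ is $\gamma$-finite unless $\la$ is $(2|2,1,0)$ or $(\frac32|0,\frac32,-\frac32)$. In these two cases $X_e$ is the trivial module.
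\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $X_y$ is $\gamma$-finite. If $\bar\la$ is below the top level, then $\ch X_y=Z^-_{\la'}(\ell_y)$, where $\la'$ is $\bar\la$ plus its root $\beta^+$. Induced modules are $\gamma$-free, so $y$ is not $J(\la')$-full, by Theorem~\ref{thm:neg}(2). Hence $|A(\la')|>1$, and $\ch X_y$ is again of the form $Z^+_{\la'}(\ell_{y'})$. Repeating this, we reach a weight $\mu$ of top level with $|A(\mu)|>1$.

Let $\g=F(4)$. If $\mu^0$ had two orbits, $X_y$ would embed in an induced module. So it has one. In coordinates with $b=\hf(1,1,1)$, this means that $\mu^0=(0|a,0,-a)$ up to a permutation. The condition $|A(\mu)|>1$ then gives $\pm a\in\{1,\hf\}$. The set $B=J(\mu^0)$ consists of two commuting reflections.

Let $\g=G(3)$. The condition $|A(\mu)|>1$ says that $\mu$ is conjugate to $(-\hf|\hf,\hf,-1)$ or to $(-\hf|0,\hf,-\hf)$. In both cases $-b$ is a simple root of $W$. Put $B=\{s_b\}$.

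In all four cases $I^\pm=\emptyset$, so $y$ has not changed in the process. Also $J(\mu)=\{r\}$ with $r\notin B$. Hence $B\cup\{r\}$ is the set of all simple reflections of $W$.

We claim that $Z^+_\mu(\ell_y)$ is $\gamma$-finite exactly when $y$ has no right descent in $B$. Recall that $\ell_ys'=-\ell_y$ if $ys'>y$, and that $\ell_ys'$ is a non-negative combination of the $\ell_v$ if $ys'<y$. So \eqref{eq:top} gives $-Z^+_\mu(\ell_y)$ when there is no descent in $B$, and a genuine character when there is exactly one. When there are two, the module embeds in an induced module of level $0$. This proves the claim.

It follows that if $y$ is not $\{r\}$-full, then $Z^+_\mu(\ell_y)$ is $\gamma$-finite exactly for $y=e$. It also follows that $Z_\mu^+(\ell_r)$ is $\gamma$-finite.

It remains to list the possible $\bar\la$. They are $\mu$ and the successive weights below it in the sequence of Theorem~\ref{thm:neg}, for as long as these have more than one atypical root. For $a=\pm1$ and for $\mu=(-\hf|\hf,\hf,-1)$, there is one such weight below $\mu$, and the next weight is $\rho$. In the other two cases there is none. Applying $s_0$ gives exactly the special weights. For the weight directly above $\rho$, Theorem~\ref{thm:neg}(1) gives $\ch X_e=Z_\mu^+(\ell_e)=Z^+_\rho(\ell_e)=\ch L_\rho$.
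\end{proof}

\begin{lem}\label{lem:triv}
Let $\la$ be $(2|2,1,0)$ or $(\frac32|0,\frac32,-\frac32)$. Then the trivial module is not a composition factor of any $\gamma$-finite quotient of $K_t(N(x))$.
\end{lem}

\begin{proof}
Grade $\g$ by $\deg(t|x)=2(x_1+x_2+x_3)$ for $F(4)$, and by $\deg(t|x)=-2x_3$ for $G(3)$. The degree zero part $\mm$ is $\mathfrak{sl}_2\oplus\mathfrak{gl}_3$ or $\mathfrak{osp}(1|2)\oplus\mathfrak{gl}_2$. Its Weyl group $W_\mm$ is generated by $s_0$ and the long simple reflections of $\kk$.

Apply the odd reflections in the positive isotropic roots of negative degree. We obtain a Borel subalgebra contained in the non-negative part of $\g$, with Weyl vector
\[
\rho'=(1\,|\,\tfrac32,\hf,-\hf)\qquad\text{or}\qquad\rho'=(\hf\,|-\hf,1,-\hf).
\]
None of these roots lies in $A(\la)$. So $M_\la$ is also a Verma module for the new Borel subalgebra, with highest weight $\la-\rho'$ of degree $3$ or $2$. A $\gamma$-finite quotient of $K_t(N(x))$ is locally finite over $\mm$. It is therefore a quotient of the module induced from the finite-dimensional simple $\mm$-module $V$ of highest weight $\la-\rho'$. By Section~\ref{ss:sum}, it suffices to show that $[\Cok V:\C]=0$.

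Put $D(\mu)=\sum_{v\in W_\mm}\sgn(v)\ch M_{v\mu}$. By \eqref{eq:sum},
\[
\ch\Cok V=\sum_\alpha D(s_\alpha\la)+\sum_{\beta\in A(\la)}\ \sum_{j\ge1}(-1)^{j-1}D(\la-j\beta),
\]
where $\alpha$ runs over the roots of $\kk$ of positive degree with $\langle\la,\alpha^\vee\rangle>0$. The trivial module does not occur in $D(\mu)$ if $\deg(\mu-\rho')<0$. This excludes all the terms $D(s_\alpha\la)$, since $\langle\la,\alpha^\vee\rangle\deg\alpha$ is at least $4$ for $F(4)$ and at least $3$ for $G(3)$. The remaining terms with $\deg(\mu-\rho')\geq0$ are as follows.
\[
\begin{array}{c|c|c|c|c}
\g&\beta&j&\mu=\la-j\beta&(-1)^{j-1}D(\mu)\\ \hline
F(4)&(1|\hf,\hf,\hf)&1&\rho'&D(\rho')\\
&(1|\hf,\hf,-\hf)&1&(1|\tfrac32,\hf,\hf)&0\\
&&2&(0|1,0,1)&0\\
&&3&(-1|\hf,-\hf,\tfrac32)&-D(\rho')\\ \hline
G(3)&(1|-\ep_3)&1&\rho'&D(\rho')\\
&(1|\ep_2)&1&(\hf|\hf,\hf,-1)&0\\
&&2&(-\hf|1,-\hf,-\hf)&-D(\rho')
\end{array}
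\]
In both cases their sum is zero.
\end{proof}

\subsection{Formulae at the levels in $\TT$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
If $\bar K$ has no $\gamma$-finite composition factor, then $U_0=0$, and $U=L_{w\la}$ by Lemma~\ref{lem:U}. In this case $\Gamma=0$. By Lemma~\ref{lem:finite}, two cases remain.

\smallskip
\emph{Case 1: $|A(\la)|=1$ and $X_w=L_{w\bar\la}$ is $\gamma$-finite.} Here $\ch\bar K=\ch X_w+\ch X$. By \eqref{eq:sum} and \eqref{eq:Z},
\[
\ch\Cok N=\sigma\ch X_w+\ch\bar K=\ch X .
\]
So $\rad K_t(N)\cong X$, and $\ch L_{w\la}=\sigma\ch\bar K-\ch X=\ch U-\ch X_w$, as required.

\smallskip
\emph{Case 2: $\la$ is special, with $J=\{s\}$.} Put $Y=\sum_{ys>y}\kappa(w,y)\ch X_y$. Then
\[
\ch\bar K=\ch X_w+Y+\ch X,\qquad \ch\Cok N=\sigma(2\ch X_w+Y)+\ch\bar K .
\]
Write $\le$ for the comparison of composition multiplicities. The inequality $\ch\rad K_t(N)\le\ch\Cok N$, together with $\ch K_t(N)=\sigma\ch\bar K$, gives
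\begin{equation}\label{eq:bound}
\ch U-\ch L_{w\la}\le(1+\sigma)\ch X_w+Y .
\end{equation}
Since $\kappa(w,e)=\delta_{w,s}$, Lemma~\ref{lem:finite} shows that the $\gamma$-finite part of $Y$ is $\Gamma$.

We claim that $X_e\subseteq U_0$ if $w=s$. The Jantzen sum of $\bar K$ is $2\ch X+Y$, so $\bar K^2=X$, and $\bar K^1/X$ is self-dual with character $Y$. For $w=s$, only $y=e$ and elements $y=ss'$ of length two contribute to $Y$, each at most once \cite[(2.3.e)]{KL}. So $\bar K^1/X$ is semisimple, which proves the claim. Thus $\Gamma\le\ch U_0\le\ch U-\ch L_{w\la}$ for every $w$.

If $X_w$ is $\gamma$-finite, the right side of \eqref{eq:bound} is $Y$. As $U$ is $\gamma$-finite, we get $\ch U-\ch L_{w\la}=\Gamma$.

If $X_w$ is $\gamma$-free, then $\ch U_0=\Gamma$, and we must show that $U/U_0$ is simple. For $w\ne s$ this follows from Lemma~\ref{lem:U}, because $U_0=0$. For $w=s$, Lemma~\ref{lem:finite} shows that $\la$ is one of the two weights in Lemma~\ref{lem:triv} and that $U_0=\C$. The dual of $U/U_0$ has simple top $L_\la$, and its highest $z$-eigenspace is $N$. So it is a $\gamma$-finite quotient of $K_t(N)$. By Lemma~\ref{lem:triv}, $U/U_0$ has no trivial quotient. By Lemma~\ref{lem:U}, it is simple.
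\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Verma flags of projective and tilting modules in $\OO$}\label{sec:flags}

\subsection{Jordan--H\"older multiplicities}\label{ss:JH}
BGG reciprocity and Soergel duality \cite{Br} state that
\[
(T_{-\la}:M_{-\mu})=(P_\la:M_\mu)=[M_\mu:L_\la].
\]
Our results give these numbers without inverting an infinite matrix.

For dominant $\la$ with $t\notin\TT$, we have
\[
\ch M_{v\la}=\sum_{w\ J\text{-full}}P_{v,w}(1)\ch K_t(N(wx)).
\]
The summands are irreducible if $\la$ is typical, and otherwise Theorem~\ref{thm:neg}(2) lists their composition factors. The highest weight of a factor $Z^-_\la(\ell_y)$ is found by applying \eqref{eq:step} and Theorem~\ref{thm:neg}(1) until the index becomes full.

For $t\in\TT$ we have $\ch M_{v\la}=\sigma\ch M_{vs_0\la}$. So it suffices to decompose $\sigma\ch X$ for each simple $X$ of level in $-\TT$. For typical $X$ this is done by Theorem~\ref{thm:main}(1). For atypical $X$, moving upwards as in Lemma~\ref{lem:finite} leads to one of two cases.
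\begin{enumerate}
\item[(a)] $\ch X=Z^-_{s_0\la'}(\ell_w)$, where $\la'$ has level in $\TT$ and $w$ is $J(\la')$-full. Then $\sigma\ch X=\ch X+\ch L_{w\la'}+\Gamma$, by \eqref{eq:U} and Theorem~\ref{thm:main}(4).
\item[(b)] $\ch X=Z^+_\mu(\ell_y)$, with $\mu$ of top level. Then $\sigma\ch X$ is decomposed by \eqref{eq:top} and Theorem~\ref{thm:neg}.
\end{enumerate}

\subsection{The projective cover of the trivial module}
Let $s_1,s_2,s_3$ be the reflections in $\ep_1-\ep_2,\ep_2-\ep_3,\ep_3$ for $F(4)$. Let $s_1,s_2$ be the reflections in $\ep_2-\ep_1,\ep_1$ for $G(3)$. Let $\mu_t$ be the dominant weight of level $t$ in the principal block. For $u\in\Z[W]$, write $[u]_t$ for $\MM_{\mu_t}(u)$.

\begin{thm}\label{thm:triv}
For $F(4)$, the projective cover of the trivial module has a Verma flag of length $20$:
\begin{align*}
\ch P_\rho={}&[e]_{-3}+[e]_{-2}+[e]_{-1}+[e]_0+[2e+s_1+s_3]_1\\
&+[3e+s_1+s_2]_2+[3e+s_1+s_2+s_3]_3+[e]_4 .
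\end{align*}
For $G(3)$, it has a Verma flag of length $13$:
\begin{align*}
\ch P_\rho={}&[e]_{-5/2}+[e]_{-3/2}+[e]_{-1/2}+[e+s_2]_{1/2}\\
&+[2e+s_1]_{3/2}+[2e+s_1+s_2]_{5/2}+[e]_{7/2}.
\end{align*}
Equivalently, in the notation of \cite{CW18},
\[
T_2^0=M_2^0+M_1^0+M_0^0+M_0^e+M_0^2+2M_1^e+M_1^1+2M_2^e+M_2^1+M_2^2+M_3^e .
\]
\end{thm}

\begin{proof}
The trivial module has character $Z^+_{\mu_t}(\ell_e)$ for $\rho(z)\le t<0$. Since $\kappa(w,e)=\delta_{w,w_J}$, Theorem~\ref{thm:neg} gives the terms of level at most $0$.

For the positive levels we need $[\sigma\ch X:\C]$ for $X$ as in Section~\ref{ss:JH}. In case (a) it is $1$ exactly when $w=w_J$ and $\la'=\mu_t$ for one of the three smallest $t\in\TT$, and it is $0$ otherwise. In case (b), formula \eqref{eq:top} shows that it is
\[
\langle C_{s_1}+C_{s_3}-C_e,\ell_y\rangle\ \text{ for }F(4),\qquad \langle C_{s_2}-C_e,\ell_y\rangle\ \text{ for }G(3).
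\]
So it is $-1$ for $X=\C$, it is $1$ for the other modules listed below, and it is $0$ for the rest.

The entry in row $X$ and column $t$ is $\sum_v[M_{v\mu_t}:X]\,v$, summed over the shortest coset representatives $v$. It is computed from Theorem~\ref{thm:neg}.
\[
\begin{array}{c|cccc}
F(4)&-1&-2&-3&-4\\ \hline
\C&e&e&e&0\\
L_{s_1\rho}&e+s_1&e+s_1&e+s_1&0\\
L_{\mu_{-2}}&e+s_3&e&0&0\\
L_{s_2\rho}&e&e+s_2&e+s_2&0\\
L_{s_3\rho}&0&e&e+s_3&0\\
L_{\mu_{-4}}&0&0&e&e
\end{array}
\]
\[
\begin{array}{c|cccc}
G(3)&-\hf&-\tfrac32&-\tfrac52&-\tfrac72\\ \hline
\C&e&e&e&0\\
L_{\mu_{-3/2}}&e+s_2&e&0&0\\
L_{s_1\rho}&e&e+s_1&e+s_1&0\\
L_{s_2\rho}&0&e&e+s_2&0\\
L_{\mu_{-7/2}}&0&0&e&e
\end{array}
\]
The term of $\ch P_\rho$ of level $t>0$ is obtained from column $-t$ by subtracting the first entry from the sum of the others. This gives the two formulae. Finally, $T_2^0=T_{-\rho}$, and the weight $-\mu_{n+1/2}$ is the anti-dominant weight $f_{0,n}$ of \cite{CW18}.
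\end{proof}

\end{document}
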